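\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Ergodic actions on simple $C^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple $C^{*}$-algebras, ergodic actions, flows, cocycles}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\begin{abstract}
Let $A$ be a separable, unital, simple, infinite dimensional $C^{*}$-algebra. We show that $A$ admits an ergodic flow and an ergodic automorphism. In fact, for a generic approximately inner flow, some pure state has a dense orbit in the state space of $A$. The same holds for a generic cocycle perturbation of any pointwise outer action of any countably infinite group on $A$. It follows that every countably infinite group acts ergodically on $A$ if $A$ is $\mathcal{Z}$-stable, and that a second countable locally compact group acts ergodically on a given unital Kirchberg algebra if and only if it is not compact.\newline\newline
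Keywords: Simple $C^{*}$-algebras; ergodic actions; flows; cocycles.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
An action of a group on a unital $C^{*}$-algebra is \emph{ergodic} if it fixes only the scalars. Familiar examples on simple algebras are the Bernoulli shifts on infinite tensor products and the dual actions on noncommutative tori. They depend on a particular presentation of the algebra, and do not tell us whether an arbitrary simple $C^{*}$-algebra carries an ergodic automorphism or an ergodic flow. For compact groups there is an obstruction: the invariant state of an ergodic action is a trace \cite{HLS}.

Matsumoto and Sogabe \cite{MS} solved the existence problem for discrete groups and unital Kirchberg algebras. Using extension theory and Pimsner algebras, they showed that every countably infinite group acts ergodically on every such algebra. Using the classification of group actions, they also showed that pointwise outer actions of infinite \emph{amenable} groups on these algebras have ergodic cocycle perturbations. For factors, the corresponding perturbation problem was studied by Marrakchi and Vaes \cite{MV}. They obtained ergodic perturbations of outer actions of infinite amenable groups on II$_{1}$ factors by a category argument, and found counterexamples for rigid groups, such as those with property (T).

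In this paper we solve the existence problem for automorphisms and flows on all separable simple $C^{*}$-algebras. If $A$ is separable, unital, simple and infinite dimensional, then it carries a flow $\alpha$ such that $\alpha_{t}$ is ergodic for every $t\neq 0$ (corollary \ref{simpleflow}). Nuclearity is not assumed, and there is no condition on traces or $K$-theory. We prove that for a generic approximately inner flow there is even a pure state $\phi$ such that
\[\{\phi\circ\alpha_{t}:t\in\R\}\]
is dense in the state space. The closest earlier result in this generality known to us is due to Kishimoto \cite{Kis02}, who constructed approximately inner flows with full Connes spectrum.

We also solve the perturbation problem. Every pointwise outer action of a countably infinite group on a separable unital simple $C^{*}$-algebra has an ergodic cocycle perturbation, and such perturbations are generic (theorem \ref{outer}). Thus both amenability and the Kirchberg hypothesis can be removed from the theorem of \cite{MS}, and the counterexamples of \cite{MV} have no $C^{*}$-analogue. This is deduced from a statement about locally compact groups (theorem \ref{generic}), which also gives ergodic actions of all countably infinite groups on separable unital simple $\mathcal{Z}$-stable algebras, and of all noncompact second countable groups on unital Kirchberg algebras (section 3.5).

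As in \cite{MV}, the proofs use Baire's theorem. What has to be shown is that a small perturbation can carry a state near a given one to a state near any other. We do this by spreading a single rotation over a long period of time. For flows, the time is read off from an auxiliary copy of $L^{2}(\R)$, for which Voiculescu's theorem makes room in an irreducible representation. For a general group it is read off from an orbit of irreducible representations. Here one needs functions on the group that vary slowly in the supremum norm. These exist on every noncompact group, which is why amenability plays no role.

The first two sections collect the facts about states, representations and actions that we need. The main results are proved in the third.

\section{States and representations}
Unless stated otherwise, $C^{*}$-algebras are separable and unital, and representations are unital. The state space $S(A)$ carries the weak$^{*}$ topology, in which it is compact and metrizable. The pure states form a $G_{\delta}$ subset $P(A)$. A unit vector $\xi$ defines the vector state $\omega_{\xi}(T):=\langle\xi,T\xi\rangle$. General references are \cite{Dix} and \cite{Ped}.

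\subsection{Essential representations}
\begin{definition} A representation $\sigma:A\rightarrow B(\Hil)$ is \emph{essential} if $\sigma(a)$ is not compact for any $a\neq 0$.
\end{definition}
If $A$ is simple and infinite dimensional, all its representations are essential. We will use two classical theorems about such representations. The first is Glimm's lemma.
\begin{theorem}[{\cite[11.2.1]{Dix}}]\label{glimm} If $\sigma$ is essential, the states $\omega_{\xi}\circ\sigma$ are dense in $S(A)$.
\end{theorem}
In particular, $P(A)$ is a dense $G_{\delta}$ in $S(A)$ when $A$ has an essential irreducible representation.
\begin{theorem}[\cite{Voi}]\label{voi} Let $\sigma,\sigma'$ be essential representations of $A$ on separable Hilbert spaces. For every compact $C\subset A$ and $\delta>0$ there is a unitary $W$ with
\[\|W\sigma(a)W^{*}-\sigma'(a)\|<\delta,\quad a\in C.\]
\end{theorem}
We also note that for any two unit vectors $\xi,\eta\in\Hil$ there is a selfadjoint $y\in B(\Hil)$ with $\|y\|\leq\pi$ and $e^{iy}\xi=\eta$. It suffices to take a Borel logarithm of a unitary mapping $\xi$ to $\eta$.

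\subsection{Approximation from the bidual}
A representation $\sigma$ extends to a normal surjection $A^{**}\rightarrow\sigma(A)''$. Its kernel is $(1-z)A^{**}$ for a central projection $z$, so that
\begin{equation}\label{summand}\sigma(A)''\cong zA^{**}.\end{equation}
Our perturbations will be constructed in $\sigma(A)''$, and brought back to $A$ by the following form of Goldstine's theorem.
\begin{lemma}\label{goldstine} Let $\mathcal{T}$ be a norm compact set of bounded, linear, $*$-preserving maps $A\rightarrow A$, and $R,\epsilon>0$. Let $x\in A^{**}$ be selfadjoint, with $\|x\|\leq R$ and $\|T^{**}x\|<\epsilon$ for all $T\in\mathcal{T}$. Then $x$ lies in the weak$^{*}$ closure of the convex set
\[\{h\in A_{\sa}:\|h\|\leq R,\quad\|Th\|\leq\epsilon\textnormal{ for all }T\in\mathcal{T}\}.\]
\end{lemma}
\begin{proof} Choose $\epsilon'$ with $\max_{T}\|T^{**}x\|<\epsilon'<\epsilon$, and $T_{1},\dots,T_{m}\in\mathcal{T}$ such that every $T\in\mathcal{T}$ is within $(\epsilon-\epsilon')/R$ of some $T_{j}$. Give $A^{m+1}$ the maximum norm. The map
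\[J:A\rightarrow A^{m+1},\quad Jh:=(h/R,\,T_{1}h/\epsilon',\dots,\,T_{m}h/\epsilon'),\]
has closed range $E$. The element $J^{**}x$ has norm at most $1$ and lies in $E^{\perp\perp}$, which is isometric to $E^{**}$. By Goldstine's theorem there is a net $h_{i}\in A$ with $\|Jh_{i}\|\leq 1$ and $Jh_{i}\rightarrow J^{**}x$ weak$^{*}$. Hence $h_{i}\rightarrow x$. The real parts of the $h_{i}$ also converge to $x$, and they belong to the given set.
\end{proof}
We will combine this with two standard facts. A convex set of operators has the same weak and strong closure. If a bounded net of selfadjoint operators $x_{j}$ converges strongly to $x$, then $e^{ix_{j}}\rightarrow e^{ix}$ strongly.

\section{Group actions}
Throughout, $G$ is a second countable locally compact group. An \emph{action} is a homomorphism $\alpha:G\rightarrow\Aut(A)$ which is continuous for pointwise norm convergence. It is \emph{pointwise outer} if $\alpha_{g}$ is not inner for any $g\neq e$.

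\subsection{Flows and cocycles}
A \emph{flow} is an action of $\R$. Fix a dense sequence $a_{n}$ in the unit ball of $A_{\sa}$. The formula
\[d(\alpha,\beta):=\sum_{n=1}^{\infty}2^{-n}\sup_{|t|\leq n}\|\alpha_{t}(a_{n})-\beta_{t}(a_{n})\|\]
defines a metric on the set of flows, for the topology of pointwise norm convergence, locally uniformly in $t$. It is complete, because the limit of a Cauchy sequence is a continuous family of $*$-endomorphisms which satisfies the group law and is the identity at $t=0$.
\begin{definition} A flow is \emph{approximately inner} if it is a limit of flows $\Ad e^{ith}$ with $h\in A_{\sa}$. The complete metric space of these flows is denoted $\mathcal{F}(A)$.
\end{definition}
Let $\alpha_{t}=\Ad e^{ith}$ and $\beta_{t}=\Ad e^{it(h+x)}$. The derivative of $s\mapsto\beta_{s}(\alpha_{t-s}(a))$ is $\beta_{s}(i[x,\alpha_{t-s}(a)])$, whence
\begin{equation}\label{duhamel}\|\beta_{t}(a)-\alpha_{t}(a)\|\leq|t|\sup_{|s|\leq|t|}\|[x,\alpha_{s}(a)]\|.\end{equation}
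So $\beta$ is close to $\alpha$ when $x$ is almost central, however large its norm may be.
\begin{definition} A \emph{cocycle} for an action $\alpha$ is a norm continuous map $u$ from $G$ to the unitary group of $A$ with $u_{gh}=u_{g}\alpha_{g}(u_{h})$. The associated \emph{cocycle perturbation} is the action $\alpha^{u}_{g}:=\Ad u_{g}\circ\alpha_{g}$. The cocycles $g\mapsto vu_{g}\alpha_{g}(v^{*})$, with $v\in A$ unitary, are \emph{cohomologous} to $u$.
\end{definition}
The set $Z^{1}(\alpha)$ of cocycles is completely metrizable in the topology of uniform convergence on compact sets.

We regard $L^{1}(G)$ as the convolution algebra of absolutely continuous measures, and write $\alpha_{\mu}(a):=\int\alpha_{t}(a)d\mu(t)$. Then $\|\alpha_{\mu}\|\leq\|\mu\|_{1}$ and $\alpha_{\nu}\alpha_{\mu}=\alpha_{\nu*\mu}$. The operators $\alpha_{s}\alpha_{\mu}$ and $\alpha_{\mu}\alpha_{s}$ depend norm continuously on $s$. The induced action on $A^{**}$ is usually not continuous, but the following estimate holds.
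\begin{lemma}\label{smooth} If $\mu\in L^{1}(G)$ satisfies $\mu(G)=0$, then for all $x\in A^{**}$
\[\|\alpha_{\mu}^{**}x\|\leq\|\mu\|_{1}\sup_{t\in\supp\mu}\|\alpha_{t}^{**}x-x\|.\]
\end{lemma}
\begin{proof} Let $\phi\in A^{*}$ with $\|\phi\|\leq 1$, let $\nu\in L^{1}(G)$ be a probability measure, and put $\psi:=\phi\circ\alpha_{\nu}$. The map $t\mapsto\psi\circ\alpha_{t}$ is norm continuous, so $\psi\circ\alpha_{\mu}=\int\psi\circ\alpha_{t}\,d\mu(t)$ is a Bochner integral in $A^{*}$. Therefore
\[x(\phi\circ\alpha_{\nu*\mu})=\int(\alpha_{t}^{**}x)(\psi)d\mu(t)=\int(\alpha_{t}^{**}x-x)(\psi)d\mu(t),\]
and this obeys the stated bound. As $\nu$ runs through an approximate unit, $\phi\circ\alpha_{\nu*\mu}$ converges in norm to $\phi\circ\alpha_{\mu}$.
\end{proof}

\subsection{Dense orbits of states}
For category arguments it is convenient to replace ergodicity by a stronger property. Its name is borrowed from linear dynamics.
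\begin{definition} An action $\alpha$ is \emph{hypercyclic} if there is a state $\phi$ whose orbit $\{\phi\circ\alpha_{g}:g\in G\}$ is dense in $S(A)$. For $U,V\subset S(A)$, we say that $\alpha$ \emph{connects} $U$ to $V$ if $\phi\circ\alpha_{g}\in V$ for some $\phi\in U$ and $g\in G$.
\end{definition}
Fix a countable base $\mathcal{B}$ of nonempty open subsets of $S(A)$. The next lemma is Birkhoff's transitivity criterion.
\begin{lemma}\label{birkhoff} An action is hypercyclic if and only if it connects $U$ to $V$ for all $U,V\in\mathcal{B}$. In that case the states with dense orbit form a dense $G_{\delta}$. If $A$ has an essential irreducible representation, some of them are pure.
\end{lemma}
\begin{proof} A dense orbit meets both $U$ and $V$, so the condition is necessary. Conversely, it says that for each $V\in\mathcal{B}$ the open set of states whose orbit meets $V$ is dense. By Baire's theorem the intersection of these sets is a dense $G_{\delta}$. It meets $P(A)$ when the latter is a dense $G_{\delta}$ as well.
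\end{proof}
\begin{proposition}\label{ergodic} Let $\alpha$ be hypercyclic. Then every $a\in A$ whose orbit is relatively norm compact is a scalar. In particular, the restriction of $\alpha$ to any closed cocompact subgroup is ergodic.
\end{proposition}
\begin{proof} We may assume $a$ is selfadjoint. Let $m$ be the maximum of its spectrum and $\Omega$ the closure of its orbit. Since $\Omega$ is compact, the function
\[S(A)\rightarrow\R,\quad\phi\mapsto\max_{b\in\Omega}\phi(b),\]
is continuous. It is invariant, hence constant, and its maximum is $m$. Take a faithful state $\phi$, which exists by separability. There is $b\in\Omega$ with $\phi(m-b)=0$. As $m-b\geq 0$, we get $b=m$, and so $\|m-a\|=\|m-b\|=0$. Finally, an element fixed by a closed cocompact subgroup has compact orbit.
\end{proof}

\section{Ergodic flows and cocycle perturbations}
We first treat flows, for which no action needs to be given in advance. After that we perturb given actions of arbitrary noncompact groups.

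\subsection{A clock}
A small time dependent perturbation of a Hamiltonian can move any vector to any other, provided it acts long enough. Following Howland \cite{How}, the time dependence can be removed by adding the generator of translations on $L^{2}(\R)$.
\begin{lemma}\label{clock} Let $\Hil$ be a separable Hilbert space, $b\in B(\Hil)$ selfadjoint, $\xi,\eta\in\Hil$ unit vectors and $T,\delta>0$. There are bounded selfadjoint operators $p$ on $L^{2}(\R)$ and $k$ on $L^{2}(\R)\otimes\Hil$, and unit vectors $\zeta,\zeta'\in L^{2}(\R)$, such that $\|k\|\leq\pi/T$ and
\[\|e^{-iT(p\otimes 1+1\otimes b+k)}(\zeta\otimes\xi)-\zeta'\otimes\eta\|<\delta.\]
\end{lemma}
\begin{proof} Choose a selfadjoint $y$ with $\|y\|\leq\pi$ and $e^{iy}\xi=e^{iTb}\eta$. Define multiplication operators on $L^{2}(\R,\Hil)$ by
\[w(s):=e^{-isb}e^{isy/T},\quad k(s):=-T^{-1}e^{-isb}ye^{isb}.\]
Then $w(0)=1$, $w(T)\xi=\eta$ and $\|k\|\leq\pi/T$. Let $D:=-i\frac{d}{ds}$, so that $e^{-itD}f(s)=f(s-t)$. As $w$ and $w^{*}$ have bounded derivative, they preserve the domain of $D\otimes 1$, and
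\[w(D\otimes 1)w^{*}=D\otimes 1+iw'w^{*}=D\otimes 1+1\otimes b+k.\]
Hence, for a unit vector $\zeta$,
\[\big(e^{-iT(D\otimes 1+1\otimes b+k)}(\zeta\otimes\xi)\big)(s)=\zeta(s-T)\,w(s)w(s-T)^{*}\xi.\]
If $\zeta$ is supported sufficiently close to $0$, this vector is at distance less than $\delta$ from $\zeta'\otimes\eta$, where $\zeta'(s):=\zeta(s-T)$.

It remains to make $D$ bounded. Put $p_{n}:=D1_{[-n,n]}(D)$. The operators $p_{n}\otimes 1+1\otimes b+k$ converge to $D\otimes 1+1\otimes b+k$ pointwise on the domain of the latter. The unitary groups they generate therefore converge strongly (\cite{RS}, theorems VIII.25 and VIII.21). So we can take $p=p_{n}$ with $n$ large.
\end{proof}
\begin{proposition}\label{steer} Suppose $A$ has an essential irreducible representation. Let $h\in A_{\sa}$, let $C\subset A_{\sa}$ be compact, $\epsilon>0$, and $U,V\in\mathcal{B}$. There is $x\in A_{\sa}$ such that $\|[x,a]\|\leq\epsilon$ for all $a\in C$, and such that the flow $\Ad e^{it(h+x)}$ connects $U$ to $V$.
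\end{proposition}
\begin{proof} Let $\sigma$ be an essential irreducible representation on $\Hil$, which is separable because $A$ is. By theorem \ref{glimm} there are unit vectors with $\omega_{\xi}\circ\sigma\in U$ and $\omega_{\eta}\circ\sigma\in V$. Choose $\delta>0$ and a finite subset $E$ of the unit ball of $A$, such that a state within $5\delta$ of $\omega_{\xi}\circ\sigma$ on $E$ lies in $U$, and a state within $5\delta$ of $\omega_{\eta}\circ\sigma$ on $E$ lies in $V$. Choose $T>0$ with $2\pi\|a\|/T<\epsilon/2$ for $a\in C$, and let $p,k,\zeta,\zeta'$ be given by lemma \ref{clock} for $b=\sigma(h)$.

Now take $0<\delta'<\delta$ with $T\delta'<\delta$ and $2\|p\|\delta'<\epsilon/2$. The representation $1\otimes\sigma$ on $L^{2}(\R)\otimes\Hil$ is essential. By theorem \ref{voi}, there is a representation $\rho$ on this space, unitarily equivalent to $\sigma$, with
\[\|\rho(a)-1\otimes\sigma(a)\|<\delta',\quad a\in C\cup E\cup\{h\}.\]
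Put $X:=p\otimes 1+k$. Since $p\otimes 1$ commutes with $1\otimes\sigma(a)$, we have
\[\|[X,\rho(a)]\|\leq 2\|p\|\delta'+2\|k\|\|a\|<\epsilon,\quad a\in C.\]
Replacing $1\otimes\sigma(h)$ by $\rho(h)$ changes the exponential in lemma \ref{clock} by at most $T\delta'$, so
\begin{equation}\label{arrive}\|e^{-iT(\rho(h)+X)}(\zeta\otimes\xi)-\zeta'\otimes\eta\|<2\delta.\end{equation}

As $\rho$ is irreducible, $X\in\rho(A)''$. We view $X$ as an element of $A^{**}$ by (\ref{summand}), which does not change the norms of its commutators with elements of $A$. Apply lemma \ref{goldstine} to the maps $i[\,\cdot\,,a]$, $a\in C$. By convexity we obtain a bounded net $x_{j}\in A_{\sa}$, with $\|[x_{j},a]\|\leq\epsilon$ for $a\in C$, such that $\rho(x_{j})\rightarrow X$ strongly. By (\ref{arrive}), for some $x=x_{j}$ the unit vector
\[\theta:=e^{-iT\rho(h+x)}(\zeta\otimes\xi)\]
is within $2\delta$ of $\zeta'\otimes\eta$. The state $\phi:=\omega_{\zeta\otimes\xi}\circ\rho$ is within $\delta'$ of $\omega_{\xi}\circ\sigma$ on $E$, so it lies in $U$. The state
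\[\phi\circ\Ad e^{iT(h+x)}=\omega_{\theta}\circ\rho\]
is within $4\delta+\delta'$ of $\omega_{\eta}\circ\sigma$ on $E$, so it lies in $V$.
\end{proof}

\subsection{Generic flows}
\begin{theorem}\label{flows} For a separable unital $C^{*}$-algebra $A\neq\C$ the following are equivalent:
\begin{enumerate}
\item $A$ has an essential irreducible representation;
\item there is a flow on $A$ for which some pure state has a dense orbit in $S(A)$.
\end{enumerate}
In this case, the approximately inner flows as in \textnormal{(2)} form a dense $G_{\delta}$ in $\mathcal{F}(A)$.
\end{theorem}
\begin{proof} Assume (1). For $U,V\in\mathcal{B}$ let $O(U,V)\subset\mathcal{F}(A)$ be the set of flows connecting $U$ to $V$. It is open, because $\alpha\mapsto\phi\circ\alpha_{t}$ is continuous for fixed $\phi$ and $t$. To see that it is dense, it suffices to approximate a flow $\alpha_{t}=\Ad e^{ith}$. Given $n$ and $\epsilon$, apply proposition \ref{steer} to
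\[C:=\{\alpha_{s}(a_{j}):|s|\leq n,\ j\leq n\}.\]
By (\ref{duhamel}), the resulting flow $\beta\in O(U,V)$ satisfies $d(\alpha,\beta)\leq n\epsilon+2^{1-n}$. Thus $\bigcap_{U,V}O(U,V)$ is a dense $G_{\delta}$. By lemma \ref{birkhoff} it consists precisely of the approximately inner flows as in (2).

Assume (2), so that $P(A)$ is dense in $S(A)$. If $a,b$ are nonzero positive elements of two orthogonal ideals, then $\phi(a)\phi(b)=0$ for all pure states, but not for a faithful state. Hence $A$ is prime and, being separable, has a faithful irreducible representation. Its dimension is at least two. If it is not essential, then $A$ contains the compact operators, and in particular rank one matrix units $e_{ij}$, $1\leq i,j\leq 2$. A pure state is a vector state or vanishes on the compact operators, so it satisfies $\phi(e_{11})\phi(e_{22})=|\phi(e_{12})|^{2}$. This equation fails for a faithful state, again contradicting the density of $P(A)$.
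\end{proof}
Since $t\Z$ is cocompact in $\R$ for $t\neq 0$, proposition \ref{ergodic} now solves the existence problem.
\begin{corollary}\label{simpleflow} Every separable, unital, simple, infinite dimensional $C^{*}$-algebra admits an approximately inner flow $\alpha$ such that $\alpha_{t}$ is an ergodic automorphism for every $t\neq 0$.
\end{corollary}
Matrix algebras have to be excluded, since an inner automorphism of an algebra other than $\C$ is not ergodic. In the nonunital case, the compact operators are the only exception.
\begin{corollary} Let $A$ be a separable nonunital simple $C^{*}$-algebra, not isomorphic to the compact operators. There is a flow on $A$ whose only fixed points in the multiplier algebra $M(A)$ are the scalars.
\end{corollary}
\begin{proof} An irreducible representation of $A$ extends to an essential one of the unitization. So the unitization has an approximately inner flow $\alpha$, which preserves $A$, and a pure state $\phi$ with dense orbit. The character annihilating $A$ is fixed by $\alpha$, so $\phi$ restricts to a state of $A$. Let $\psi$ be any state of $A$, and choose $t_{n}$ with $\phi\circ\alpha_{t_{n}}\rightarrow\psi$. The canonical extension to $M(A)$ of a state $\chi$ of $A$ satisfies
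\[|\chi(m)-\chi(mc)|\leq\|m\|(1-\chi(c))^{\frac{1}{2}}\]
for $m\in M(A)$ and positive contractions $c\in A$. Taking $\psi(c)$ close to $1$, we see that the convergence holds on $M(A)$ too. If $m$ is fixed by $\alpha$, then $\psi(m)=\phi(m)$ for all $\psi$, and so $m$ is a scalar.
\end{proof}
These flows need not be ergodic in a tracial representation. Consider the reduced $C^{*}$-algebra of the free group $\mathbb{F}_{2}$. Each $\alpha_{t}$ of corollary \ref{simpleflow} extends to an approximately inner automorphism of the factor $L(\mathbb{F}_{2})$. This factor is full \cite{Con}, so the extension is inner. It has many fixed points, but only the scalar ones belong to the $C^{*}$-algebra.

\subsection{Free orbits of representations}
Let $\alpha$ be an action of $G$ and $\sigma$ an irreducible representation of $A$ on $\Hil$. Using a right Haar measure, define representations of $A$ and $G$ on $L^{2}(G,\Hil)$ by
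\[(\Pi_{\sigma}(a)f)(g):=\sigma(\alpha_{g}(a))f(g),\quad(R_{s}f)(g):=f(gs).\]
They satisfy $\Pi_{\sigma}(\alpha_{s}(a))=R_{s}\Pi_{\sigma}(a)R_{s}^{*}$. Conditions of the following kind go back to Kishimoto's work on orbits of pure states \cite{Kis87}.
\begin{definition}\label{free} The action $\alpha$ \emph{has a free orbit} if there is an essential irreducible representation $\sigma$ with
\[\Pi_{\sigma}(A)''=L^{\infty}(G)\,\overline{\otimes}\,B(\Hil).\]
\end{definition}
For discrete $G$ this says that the representations $\sigma\circ\alpha_{g}$ are pairwise inequivalent. The property passes to cocycle perturbations, since replacing $\alpha$ by $\alpha^{u}$ conjugates $\Pi_{\sigma}$ by the unitary $g\mapsto\sigma(u_{g})$ of $L^{\infty}(G)\,\overline{\otimes}\,B(\Hil)$.
\begin{proposition}\label{coboundary} Let $G$ be noncompact and suppose $\alpha$ has a free orbit. Let $K\subset G$ be compact, $\epsilon>0$ and $U,V\in\mathcal{B}$. There is a unitary $v\in A$ such that the cocycle $u_{g}:=v\alpha_{g}(v^{*})$ satisfies $\|u_{s}-1\|\leq\epsilon$ for $s\in K$, and such that $\alpha^{u}$ connects $U$ to $V$.
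\end{proposition}
\begin{proof} Let $\sigma$ be as in definition \ref{free} and write $\Pi=\Pi_{\sigma}$. We may assume that $K$ is a symmetric neighbourhood of $e$. Choose $n\in\N$ with $4\pi/n<\epsilon$, and $g_{0}\in G$ outside the compact set $K^{n+3}$. Both $\sigma$ and $\sigma\circ\alpha_{g_{0}}$ are essential, so by theorem \ref{glimm} there are unit vectors $\xi,\eta$ with
\[\omega_{\xi}\circ\sigma\in U,\quad\omega_{\eta}\circ\sigma\circ\alpha_{g_{0}}\in V.\]
For a compact neighbourhood $N\subset K$ of $e$, of measure $|N|$, define unit vectors in $L^{2}(G)$ by $\zeta:=|N|^{-\frac{1}{2}}1_{N}$ and $\zeta':=|N|^{-\frac{1}{2}}1_{Ng_{0}}$. By continuity of $\alpha$, we can take $N$ so small that
\begin{equation}\label{ends}\omega_{\zeta\otimes\xi}\circ\Pi\in U,\quad\omega_{\zeta'\otimes\eta}\circ\Pi\in V.\end{equation}
Choose a selfadjoint $y\in B(\Hil)$ with $\|y\|\leq\pi$ and $e^{iy}\xi=\eta$.

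Let $\ell(g)$ be the least $j\geq 0$ with $g\in K^{j}$, or $\infty$ if there is no such $j$, and define a Borel function
\[f(g):=\min\{1,\,n^{-1}\max\{0,\ell(g)-2\}\}.\]
Then $f=0$ on $K^{2}$, $f=1$ outside $K^{n+1}$, and $|f(gt)-f(g)|\leq 2/n$ for all $g\in G$ and $t\in K^{2}$. By hypothesis $x:=f\otimes y$ lies in $\Pi(A)''$. The normal surjection $A^{**}\rightarrow\Pi(A)''$ intertwines $\alpha_{t}^{**}$ and $\Ad R_{t}$, so its kernel is invariant and the isomorphism (\ref{summand}) is equivariant. Viewing $x$ as an element of $A^{**}$, we get
\[\|\alpha_{t}^{**}x-x\|\leq 2\pi/n,\quad t\in K^{2}.\]

Fix a probability measure $\nu\in L^{1}(G)$ supported in $K$. The operators
\[T_{s}:=\alpha_{s}\alpha_{\nu}-\alpha_{\nu}=\alpha_{\delta_{s}*\nu-\nu},\quad s\in K,\]
are $*$-preserving and form a norm compact set. Lemma \ref{smooth} gives $\|T_{s}^{**}x\|\leq 4\pi/n<\epsilon$. So by lemma \ref{goldstine}, $x$ is the weak$^{*}$ limit of a net $h_{j}\in A_{\sa}$, for which the $\alpha_{\nu}(h_{j})$ belong to the convex set
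\[\mathcal{C}:=\{h\in A_{\sa}:\|h\|\leq\pi,\quad\|\alpha_{s}(h)-h\|\leq\epsilon\textnormal{ for all }s\in K\}.\]
The map $Y\mapsto\int R_{t}YR_{t}^{*}d\nu(t)$ is normal, and sends $\Pi(a)$ to $\Pi(\alpha_{\nu}(a))$. Hence $\Pi(\alpha_{\nu}(h_{j}))$ converges weakly to $\tilde{f}\otimes y$, where
\[\tilde{f}(g):=\int f(gt)d\nu(t).\]
By convexity, $\tilde{f}\otimes y$ is in the strong closure of $\Pi(\mathcal{C})$. The function $\tilde{f}$ vanishes on $K\supset N$. It equals $1$ outside $K^{n+2}$, and therefore on $Ng_{0}$. Thus
\[e^{i\tilde{f}\otimes y}(\zeta\otimes\xi)=\zeta\otimes\xi,\quad e^{i\tilde{f}\otimes y}(\zeta'\otimes\xi)=\zeta'\otimes\eta.\]
In view of (\ref{ends}), there is $h\in\mathcal{C}$ such that for $v:=e^{ih}$
\[\phi:=\omega_{\Pi(v)(\zeta\otimes\xi)}\circ\Pi\in U,\quad\psi:=\omega_{\Pi(v)(\zeta'\otimes\xi)}\circ\Pi\in V.\]
For $s\in K$ we have $\|u_{s}-1\|=\|e^{ih}-e^{i\alpha_{s}(h)}\|\leq\epsilon$. Finally, $\alpha^{u}_{g}=\Ad v\circ\alpha_{g}\circ\Ad v^{*}$ and $R_{g_{0}}^{*}(\zeta\otimes\xi)=\zeta'\otimes\xi$, so
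\[\phi(\alpha^{u}_{g_{0}}(a))=\omega_{\zeta\otimes\xi}\big(\Pi(\alpha_{g_{0}}(v^{*}av))\big)=\omega_{\zeta'\otimes\xi}\big(\Pi(v^{*}av)\big)=\psi(a).\qedhere\]
\end{proof}
Each of these perturbations is conjugate to $\alpha$. Ergodicity only appears in the limit.
\begin{theorem}\label{generic} Let $\alpha$ be an action with a free orbit of a noncompact second countable locally compact group on a separable unital $C^{*}$-algebra. The cocycles $u$ for which $\alpha^{u}$ is hypercyclic, and hence ergodic, form a dense $G_{\delta}$ in $Z^{1}(\alpha)$. They also form a dense $G_{\delta}$ in the closure of each cohomology class.
\end{theorem}
\begin{proof} Let $X$ be $Z^{1}(\alpha)$ or the closure of a cohomology class. It is completely metrizable and a union of cohomology classes. For $U,V\in\mathcal{B}$, the set $O(U,V)$ of those $u\in X$ for which $\alpha^{u}$ connects $U$ to $V$ is open. Given $u\in X$, $K$ and $\epsilon$, apply proposition \ref{coboundary} to the action $\alpha^{u}$. It yields a unitary $v$ such that the $\alpha$-cocycle
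\[g\mapsto v\alpha^{u}_{g}(v^{*})u_{g}=vu_{g}\alpha_{g}(v^{*})\]
lies in $O(U,V)$ and is within $\epsilon$ of $u$ on $K$. So $O(U,V)$ is dense. Baire's theorem and lemma \ref{birkhoff} finish the proof.
\end{proof}
An action with a free orbit is pointwise outer, because $\Ad R_{s}$ acts nontrivially on the centre $L^{\infty}(G)$ of $\Pi_{\sigma}(A)''$ when $s\neq e$. For discrete groups and simple algebras the converse holds, as we now recall.

\subsection{Outer actions of discrete groups}
We use Kishimoto's characterization of outerness.
\begin{lemma}[{\cite[lemma 1.1]{Kis81}}]\label{kishimoto} Let $\gamma$ be an outer automorphism of a simple $C^{*}$-algebra $A$. For every $a\in A$ and every nonzero hereditary subalgebra $B\subset A$,
\[\inf\{\|xa\gamma(x)\|:x\in B,\ x\geq 0,\ \|x\|=1\}=0.\]
\end{lemma}
The following consequence is standard. We include the proof for completeness.
\begin{lemma}\label{outerfree} A pointwise outer action $\alpha$ of a nontrivial countable discrete group on a simple $C^{*}$-algebra $A$ has a free orbit.
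\end{lemma}
\begin{proof} Let $(g_{k},b_{k})$ run through the pairs consisting of an element of $G\setminus\{e\}$ and an element of a countable dense subset of the unit ball of $A$, each pair occurring infinitely often. Put $B_{1}:=A$ and $\delta_{k}:=2^{-k}$. Given a nonzero hereditary subalgebra $B_{k}$, lemma \ref{kishimoto} provides a positive $x\in B_{k}$ of norm one with $\|xb_{k}\alpha_{g_{k}}(x)\|<\delta_{k}$. Define
\[x_{k}:=\min\{1,x/(1-\delta_{k})\}\]
by functional calculus, and let $B_{k+1}\subset B_{k}$ be the hereditary subalgebra generated by $(x-1+\delta_{k})_{+}\neq 0$. Since $\|x_{k}-x\|\leq\delta_{k}$, we have
\[\|x_{k}b_{k}\alpha_{g_{k}}(x_{k})\|<3\delta_{k}.\]
Moreover $x_{k}$ acts as a unit on $B_{k+1}$, so $x_{k+1}\leq x_{k}$. The sets $\{\phi:\phi(x_{k})=1\}$ thus form a decreasing sequence of nonempty closed faces of $S(A)$. Their intersection contains a pure state. Its GNS representation $\sigma$ and cyclic vector $\xi$ satisfy $\sigma(x_{k})\xi=\xi$ for all $k$.

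Suppose $\sigma\circ\alpha_{g}=\Ad W\circ\sigma$ for some $g\neq e$ and some unitary $W$. Then $\sigma(\alpha_{g}(x_{k}))W\xi=W\xi$, so whenever $g_{k}=g$,
\[|\langle\xi,\sigma(b_{k})W\xi\rangle|=|\langle\xi,\sigma(x_{k}b_{k}\alpha_{g}(x_{k}))W\xi\rangle|<3\delta_{k}.\]
It follows that $W\xi$ is orthogonal to $\sigma(A)\xi$, which is absurd. Hence the $\sigma\circ\alpha_{g}$ are pairwise inequivalent. As $A$ has an outer automorphism it is not a matrix algebra, so $\sigma$ is essential.
\end{proof}
Together with theorem \ref{generic}, this solves the perturbation problem.
\begin{theorem}\label{outer} Let $\alpha$ be a pointwise outer action of a countably infinite discrete group on a separable unital simple $C^{*}$-algebra. Then $\alpha^{u}$ is hypercyclic for a dense $G_{\delta}$ set of cocycles $u$. In particular $\alpha$ has an ergodic cocycle perturbation, and the cocycle can be taken to be a limit of coboundaries, arbitrarily close to $1$ on a given finite set.
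\end{theorem}

\subsection{$\mathcal{Z}$-stable algebras and Kirchberg algebras}
For nondiscrete groups we obtain free orbits from the law of large numbers, through the following criterion.
\begin{lemma}\label{criterion} Let $\sigma$ be an essential irreducible representation. If $\Pi_{\sigma}(A)''$ contains a countable family of bounded continuous scalar functions that separates the points of $G$, then $\alpha$ has a free orbit.
\end{lemma}
\begin{proof} Such a family generates the Borel $\sigma$-algebra of $G$, so $L^{\infty}(G)\subset\Pi_{\sigma}(A)''$. An operator $Y\in\Pi_{\sigma}(A)'$ is therefore decomposable. As $A$ is separable, $Y(g)$ commutes with $\sigma(\alpha_{g}(A))$ for almost all $g$, and so is a scalar. Hence $\Pi_{\sigma}(A)'=L^{\infty}(G)$.
\end{proof}
Tensor products below are minimal.
\begin{proposition}\label{tensor} Let $G$ be nontrivial, and let $\beta,\gamma$ be actions on simple $C^{*}$-algebras $A,B$, with $\gamma:G\rightarrow\Aut(B)$ injective. Then the action $\alpha:=\beta\otimes\gamma^{\otimes\infty}$ on $A\otimes B^{\otimes\infty}$ has a free orbit.
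\end{proposition}
\begin{proof} The algebra $A\otimes B^{\otimes\infty}$ is simple and infinite dimensional. Let $\psi_{0}\in P(A)$, and let $\psi_{1},\psi_{2},\dots$ be a dense sequence in $P(B)$ in which every term occurs infinitely often. The product state $\bigotimes_{j\geq 0}\psi_{j}$ is pure. Let $\sigma$ be its GNS representation, with cyclic vector $\xi$.

Fix a term $\psi$ of the sequence, and let $j_{1}<j_{2}<\cdots$ be the positions where it occurs. For $b\in B$ write $b^{(j)}$ for its copy in the $j$-th factor, and put
\[m_{n}(b):=\frac{1}{n}\sum_{i=1}^{n}b^{(j_{i})}.\]
The vectors $\sigma(b^{(j_{i})})\xi-\psi(b)\xi$ are pairwise orthogonal, so $\sigma(m_{n}(b))\xi\rightarrow\psi(b)\xi$. The sequence $m_{n}(b)$ is bounded and asymptotically central in norm, hence $\sigma(m_{n}(b))\rightarrow\psi(b)$ strongly. Since $\alpha_{g}(m_{n}(b))=m_{n}(\gamma_{g}(b))$, dominated convergence shows that $\Pi_{\sigma}(m_{n}(b))$ converges strongly to the scalar function $g\mapsto\psi(\gamma_{g}(b))$. As $\psi$ varies and $b$ runs through a countable dense set, these functions separate the points of $G$, because $\gamma$ is injective. Now apply lemma \ref{criterion}.
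\end{proof}
Let $B$ be the Jiang-Su algebra $\mathcal{Z}$, the Cuntz algebra $\mathcal{O}_{\infty}$ or the CAR algebra $M_{2^{\infty}}$. In each case $B^{\otimes\infty}\cong B$ (\cite{JS}, and \cite{Ror}, theorem 7.2.6). An algebra $A$ is $B$-\emph{stable} if $A\cong A\otimes B$.
\begin{theorem}\label{stable} Let $A$ be a separable unital simple $C^{*}$-algebra and $G$ a noncompact second countable locally compact group. Then $G$ has a pointwise outer hypercyclic, hence ergodic, action on $A$ in each of the following cases:
\begin{enumerate}
\item $A$ is $\mathcal{Z}$-stable and $G$ is discrete;
\item $A$ is $\mathcal{O}_{\infty}$-stable or $M_{2^{\infty}}$-stable.
\end{enumerate}
\end{theorem}
\begin{proof} By proposition \ref{tensor}, with $\beta$ trivial, and theorem \ref{generic}, it suffices to find an injective action of $G$ on the relevant algebra $B$. In case (1), take the Bernoulli shift on $\mathcal{Z}^{\otimes G}\cong\mathcal{Z}$. In case (2), the Hilbert space $L^{2}(G)$ is separable and infinite dimensional. Its Cuntz algebra is $\mathcal{O}_{\infty}$ and its CAR algebra is $M_{2^{\infty}}$. Each is generated by an isometric copy of $L^{2}(G)$, and the regular representation on this copy extends to an action.
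\end{proof}
Kirchberg algebras, that is, separable simple nuclear purely infinite $C^{*}$-algebras, are $\mathcal{O}_{\infty}$-stable (\cite{Ror}, theorem 7.2.6). They have no tracial state, so no compact group acts ergodically on them \cite{HLS}. A finite group can act ergodically only on a finite dimensional algebra. We therefore arrive at two characterizations.
\begin{corollary} A second countable locally compact group acts ergodically on a given unital Kirchberg algebra if and only if it is not compact.
\end{corollary}
\begin{corollary} A countable discrete group acts ergodically on a given separable unital simple $\mathcal{Z}$-stable $C^{*}$-algebra if and only if it is infinite.
\end{corollary}
The proof of theorem \ref{stable}(1) works for any noncompact group with an injective action on $\mathcal{Z}$. We do not determine which groups have one, and our method says nothing about actions of compact groups on stably finite algebras.

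\subsection{The Cuntz algebra}
Let $s_{1},s_{2}$ be the generators of $\mathcal{O}_{2}$, and let $\lambda_{1},\lambda_{2}\in\R$ be linearly independent over $\mathbb{Q}$. Consider the flow
\[\alpha_{t}(s_{j}):=e^{it\lambda_{j}}s_{j}.\]
It is induced by a real valued cocycle on the Cuntz groupoid \cite{Re}. It fixes all functions on the unit space, so it is far from ergodic.
\begin{proposition} A generic cocycle perturbation of $\alpha$ is hypercyclic, and hence ergodic.
\end{proposition}
\begin{proof} The isometries $r_{\pm}:=(s_{1}\pm s_{2})/\sqrt{2}$ have orthogonal ranges. The spectrum of $r_{+}$ is the closed unit disc, so there is a state with value $1$ at $r_{+}$. We identify $\mathcal{O}_{2}$ with its image in the GNS representation $\sigma$ of this state. The cyclic vector satisfies $r_{+}\xi=\xi$, whence $s_{j}^{*}\xi=\xi/\sqrt{2}$. So the vectors $s_{\mu}\xi$, with $\mu$ a finite word, span a dense subspace. Since $r_{+}^{*k}s_{\mu}\xi\in\C\xi$ for $k\geq|\mu|$, the operators $r_{+}^{*k}$ converge strongly to the projection onto $\C\xi$. As $\xi$ is cyclic, $\sigma$ is irreducible. It is essential because $\mathcal{O}_{2}$ is simple.

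Let $\Phi(a):=s_{1}as_{1}^{*}+s_{2}as_{2}^{*}$. This map commutes with $\alpha$ and satisfies $\Phi(a)s_{j}=s_{j}a$. For $k\geq|\mu|$ we find
\[\Phi^{k}(s_{j})s_{\mu}\xi=s_{\mu}r_{+}^{k-|\mu|}s_{j}\xi=\frac{1}{\sqrt{2}}s_{\mu}\big(\xi\pm r_{+}^{k-|\mu|}r_{-}\xi\big),\]
where the sign depends only on $j$. The vectors $r_{+}^{k}r_{-}\xi$ are orthonormal, so the averages $m_{n}:=\frac{1}{n}\sum_{k=1}^{n}\Phi^{k}(s_{j})$ converge strongly to $1/\sqrt{2}$. Since $\alpha_{t}(m_{n})=e^{it\lambda_{j}}m_{n}$, the functions $t\mapsto e^{it\lambda_{j}}$, $j=1,2$, belong to $\Pi_{\sigma}(\mathcal{O}_{2})''$. They separate the points of $\R$, so lemma \ref{criterion} and theorem \ref{generic} apply.
\end{proof}

\end{document}
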